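\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Analyticity of Fleming--Viot type equations]{Analyticity of Fleming--Viot type evolution equations with continuous coefficients on the simplex and on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
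We consider degenerate second order operators of Fleming--Viot (Kimura) type, with merely continuous coefficients and an arbitrary inward drift, on the canonical simplex $S_d$ and on compact manifolds with corners. Every such operator has an extension generating a Feller semigroup, and every such semigroup is compact and analytic of angle $\pi/2$ in the supremum norm. On $S_d$ we also determine exactly which concave moduli of continuity of the drift guarantee that the closure of the operator is itself a generator.
\end{abstract}

\maketitle

\section{Introduction.}

Let $S_d=\{x\in[0,1]^d\mid\sum_{i=1}^dx_i\le1\}$. This paper is about the degenerate elliptic operators
\begin{equation}\label{e.op}
L=m(x)\Big(\cA_d+\sum_{i=1}^db_i(x)\partial_i\Big),\qquad
\cA_d=\frac12\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial_i\partial_j,
\end{equation}
on $S_d$, and their analogues on manifolds with corners. The function $m$ is continuous and strictly positive. The vector field $b$ is continuous and \emph{inward}: $b_i\ge0$ where $x_i=0$, and $\sum_ib_i\le0$ where $\sum_ix_i=1$. In population genetics $\cA_d$ describes random reproduction among $d+1$ types, while $b$ accounts for mutation, migration and selection \cite{EK}. Inwardness is necessary if some extension of $(L,C^2(S_d))$ is to generate a positive semigroup on $C(S_d)$.

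For $d=1$ the generation problem goes back to Feller \cite{F}, and analyticity in the supremum norm was obtained by Metafune \cite{Met}. In higher dimension, Ethier proved that the closure of $(\cA_d+b\cdot\nabla,C^2(S_d))$ is a generator when $b$ is regular; Lipschitz continuity suffices, see \cite{E} and \cite[Section 8.2]{EK}. Our starting point is the following result on the case $b=0$.

\begin{theorem}[Albanese--Mangino, \cite{AM1}]\label{t.AM}
The closure of $(m\cA_d,C^2(S_d))$ generates a compact analytic semigroup of angle $\pi/2$ on $C(S_d)$. For $m=1$ it is bounded analytic of angle $\pi/2$.
\end{theorem}

Drift terms are hard to add, because at the boundary they have the same strength as the principal part. In \cite{AM2} analyticity is proved for diagonal operators on a cube, assuming that near the face $\{x_i=0\}$ the coefficient $b_i$ differs from its boundary value by $O(\sqrt{x_i})$. The sequel \cite{AM3} deals with a class of operators with drift on $S_d$. Epstein and Mazzeo \cite{EM} introduced the general class of Kimura operators on manifolds with corners. For smooth coefficients they constructed a Feller semigroup and proved its holomorphy in anisotropic H\"older spaces. Regularization of continuous data was then obtained in \cite{EM2}, for strictly inward drift, and by Pop \cite{Pop}, through Schauder estimates. For strictly inward drift there is also the Krylov--Safonov estimate of \cite{ZD}.

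With less regular coefficients even uniqueness is delicate. On the orthant, the martingale problem is well posed for continuous coefficients and strictly inward drift \cite{ABBP}, and for H\"older coefficients and any inward drift \cite{BP}; see \cite{CC} for the cube and the simplex. On the other hand, a one--dimensional example in \cite{ABBP}, with a drift of the form $c/\log(1/x)$, shows that continuity alone is not enough. So the closure of $(L,C^2)$ need not be a generator, and a general theorem has to deal with all its \emph{Feller realizations}, that is, all its extensions which generate a positive contraction semigroup.

Our aim is to prove the following two statements.

\smallskip
(I) \emph{Every Kimura operator with continuous coefficients on a compact manifold with corners, in particular every operator \eqref{e.op}, has a Feller realization. Each Feller realization generates a compact analytic semigroup of angle $\pi/2$} (Theorems \ref{t.general} and \ref{t.main}). No modulus of continuity is assumed, and the normal component of the drift may vanish on an arbitrary closed subset of a face.

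\smallskip
(II) \emph{If $b$ has modulus of continuity $\omega$ in the $\ell^1$ norm of barycentric coordinates (normalized as in \S4), and
\begin{equation}\label{e.F}
\int_0^1E_\omega(s)\frac{ds}{s}=\infty,\qquad E_\omega(s):=\exp\Big(-\int_s^1\frac{2\omega(\tau)}{\tau}\,d\tau\Big),
\end{equation}
then the closure of the operator \eqref{e.op} is its only Feller realization. For concave $\omega$, condition \eqref{e.F} is also necessary, in every dimension} (Theorem \ref{t.sharp}). It holds for all Dini moduli, and for $\omega(s)=c/\log(e^2/s)$ exactly when $c\le1/2$.

\smallskip
We do not use Theorem \ref{t.AM}, nor tensor products or approximate resolvents. The resolvent estimate in (I) comes from a blow--up argument, a method used for other operators by Abe and Giga \cite{AG}; see also \cite{GK}. The compactness it requires is provided by a H\"older estimate valid for all Feller realizations. That estimate is in the spirit of the doubling and coupling methods of \cite{IL,PW}, but it needs only weak convergence of the rescaled semigroups. For (II) we combine the classical relation between $\cA_d$ and the Moran model with a transport distance having concave cost. Concave costs adapted to a coupling appear for instance in \cite{Eb}, and Kantorovich potentials were used as test functions for uniqueness by Seis \cite{Se}. Condition \eqref{e.F} is Feller's boundary test \cite{F} for $\frac s2D^2+\omega D$.

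In \S2 we prove two properties of the constant coefficient models. In \S3 we prove (I) on manifolds with corners. In \S4 we return to the simplex and prove (II).

\subsection{Notation}
Functions are complex--valued unless otherwise stated, and $\|\cdot\|$ is the supremum norm. We write $\R_+=[0,\infty)$, and $C$, $c$ denote positive constants that may change from line to line. For $P$ compact, a \emph{Feller semigroup} is a $C_0$--semigroup of positive contractions on $C(P)$. A \emph{Feller realization} of $L$ is a generator $G$ of a Feller semigroup with $C^2(P)\subseteq D(G)$ and $Gu=Lu$ for $u\in C^2(P)$. Since $L1=0$ for all our operators, these semigroups preserve the constants.

A semigroup is \emph{analytic of angle $\theta$} if it extends holomorphically to $\{|\arg z|<\theta\}$ and is bounded near $0$ in each smaller sector. It is \emph{bounded analytic} if it is bounded on each smaller sector. For semigroup theory we refer to \cite{EN,EK}.

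\section{The model operators.}

Let $I,J$ be a partition of $\{1,\dots,d\}$ and let $Y=\R_+^I\times\R^J$, with the metric
\[
\rho_Y(\xi,\eta)^2=\sum_{i\in I}(\sqrt{\xi_i}-\sqrt{\eta_i})^2+\sum_{i\in J}(\xi_i-\eta_i)^2.
\]
A \emph{model operator} is an operator
\begin{equation}\label{e.model}
L^0=\sum_{i\in I}(\gamma_i\xi_i\partial_i^2+\beta_i\partial_i)+\sum_{i,j\in J}c_{ij}\partial_i\partial_j
\end{equation}
with constants $\gamma_i>0$, $\beta_i\ge0$ and $(c_{ij})$ symmetric positive definite. Its semigroup is $Q_tv(\xi)=\int v\,dq_t(\xi,\cdot)$. Here $q_t(\xi,\cdot)$ is the product of the Gaussian law on $\R^J$ with mean $\xi_J$ and covariance $2t(c_{ij})$, and of the laws
\begin{equation}\label{e.kernel}
\sum_{n=0}^\infty e^{-\xi_i/(\gamma_it)}\frac{(\xi_i/(\gamma_it))^n}{n!}\,\Gamma_{n+\beta_i/\gamma_i,\;\gamma_it},\qquad i\in I,
\end{equation}
where $\Gamma_{a,s}(dy)=y^{a-1}e^{-y/s}dy/(\Gamma(a)s^a)$ for $a>0$ and $\Gamma_{0,s}=\delta_0$; see \cite[Section 1.2]{EM}. The family $(Q_t)$ is a $C_0$--semigroup of positive contractions on $C_0(Y)$, and $C_c^\infty(Y)$ is a core on which its generator equals $L^0$ \cite[Theorem 2.7]{DFS}. The kernels have second moments, locally bounded in $\xi$, and
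\begin{equation}\label{e.moment}
\int\rho_Y(0,\cdot)^2\,dq_t(\xi,\cdot)=\rho_Y(0,\xi)^2+t\Big(\sum_{i\in I}\beta_i+2\sum_{i\in J}c_{ii}\Big).
\end{equation}

\begin{lemma}\label{l.smooth}
Let $0<\alpha<1$. There is $C>0$ such that, if $|v(\xi)-v(\eta)|\le\rho_Y(\xi,\eta)^\alpha$ on $Y\times Y$, then for all $t>0$ and $\xi,\eta\in Y$
\[
|Q_tv(\xi)-Q_tv(\eta)|\le\frac{C\rho_Y(\xi,\eta)}{\sqrt t}\big(t+\rho_Y(0,\xi)^2+\rho_Y(0,\eta)^2\big)^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Let $H(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ be the squared Hellinger distance between probability measures. It is subadditive for products, and it does not increase when the same Markov kernel is applied to $\mu$ and $\nu$. For Poisson laws with means $a,a'$ it equals
\[
2-2e^{-(\sqrt a-\sqrt{a'})^2/2}\le(\sqrt a-\sqrt{a'})^2.
\]
For Gaussian laws with covariance $\Sigma$ whose means differ by $h$, it is at most $\langle\Sigma^{-1}h,h\rangle/4$. By \eqref{e.kernel}, the measures $\mu=q_t(\xi,\cdot)$ and $\nu=q_t(\eta,\cdot)$ therefore satisfy $H(\mu,\nu)\le C\rho_Y(\xi,\eta)/\sqrt t$. The Cauchy--Schwarz inequality gives
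\[
\Big|\int v\,d(\mu-\nu)\Big|\le H(\mu,\nu)\Big(2\int|v-v(0)|^2\,d(\mu+\nu)\Big)^{1/2},
\]
and we conclude by Jensen's inequality and \eqref{e.moment}.
\end{proof}

\begin{lemma}\label{l.liouville}
Let $\lambda\in\C\setminus(-\infty,0]$. If $v$ is bounded and continuous on $Y$ and $Q_tv=e^{\lambda t}v$ for all $t>0$, then $v=0$.
\end{lemma}

\begin{proof}
Fix $\xi\in Y$. In the formulas defining $q_t(\xi,\cdot)$ replace $t$ by $z=|z|e^{\mathrm i\varphi}$, with $|\varphi|<\pi/2$. The complex measure $\Gamma_{a,\gamma z}$ has total variation $(\cos\varphi)^{-a}$, and the Gaussian factor has total variation $(\cos\varphi)^{-|J|/2}$. Summing the series \eqref{e.kernel}, we find that $q_z(\xi,\cdot)$ has total variation at most
\[
(\cos\varphi)^{-|J|/2}\prod_{i\in I}(\cos\varphi)^{-\beta_i/\gamma_i}\exp\Big(\frac{\xi_i}{\gamma_i|z|\cos\varphi}\Big).
\]
By the theorems of Fubini and Morera, $z\mapsto\int v\,dq_z(\xi,\cdot)$ is holomorphic for $\operatorname{Re}z>0$, and so it equals $e^{\lambda z}v(\xi)$. It also stays bounded as $|z|\to\infty$ with $\varphi$ fixed. For $\varphi=-\frac12\arg\lambda$ we have $\operatorname{Re}(\lambda z)\to+\infty$ along this ray. Hence $v(\xi)=0$.
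\end{proof}

\section{The case of a manifold with corners.}

\subsection{Hypotheses and consequences}
Let $P$ be a compact smooth $d$--dimensional manifold with corners. Its charts take values in sets $\R_+^k\times\R^{d-k}$, $0\le k\le d$. In a chart we put
\[
w_i(x)=x_i,\ \ \hat x_i=\sqrt{x_i}\quad(i\le k),\qquad w_i(x)=1,\ \ \hat x_i=x_i\quad(i>k).
\]
We call $L$ a \emph{Kimura operator} if it satisfies the following.

\begin{hypotheses}\label{hyp}
In each chart
\[
L=\sum_{i,j=1}^d\sqrt{w_iw_j}\,a_{ij}(x)\partial_i\partial_j+\sum_{i=1}^db_i(x)\partial_i,
\]
where

(1) the $a_{ij}$ and $b_i$ are real and continuous, and $(a_{ij}(x))$ is symmetric and positive definite at every point;

(2) if $i\le k$ and $x_i=0$, then $b_i(x)\ge0$ and $a_{ij}(x)=0$ for all $j\ne i$.
\end{hypotheses}

We write $L_n\to L$ if the coefficients $a_{ij}^n,b_i^n$ converge locally uniformly to $a_{ij},b_i$ in each chart. In this case $L_nu\to Lu$ uniformly for $u\in C^2(P)$.

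Both notions can be checked in one atlas. Indeed, near a given point the coordinates that do not vanish there can be counted among those of index $>k$. After a permutation, a change of chart then has the form $x_i'=x_ih_i(x)$ for $i\le k$, with $h_i$ smooth and positive. It replaces $a$ by $DaD^T$, where $D_{ij}=(w_i')^{-1/2}(\partial_jx_i')w_j^{1/2}$. The matrix $D$ is continuous and invertible. Where $x_i=0$, $i\le k$, we have $D_{ij}=D_{ji}=0$ for $j\neq i$, and $b_i'=Lx_i'=h_ib_i$.

The same formula shows that changes of chart are locally bi--Lipschitz in the variables $\hat x$. Take a finite atlas $(x^\nu)$ with a subordinate smooth partition of unity $(\chi_\nu)$. Let $\rho(p,q)$ be the Euclidean distance between the values of the map $(\chi_\nu,\chi_\nu\hat x^\nu)_\nu$ at $p$ and $q$. Then $\rho$ is a metric on $P$, and in any chart it is locally comparable to $|\hat x(p)-\hat x(q)|$. We set
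\[
[u]_\alpha=\sup_{p\ne q}\frac{|u(p)-u(q)|}{\rho(p,q)^\alpha}.
\]

The generalized Kimura diffusion operators of \cite{EM} are the operators satisfying Hypotheses \ref{hyp} for which $\sqrt{w_iw_j}\,a_{ij}$ and $b_i$ are smooth. We call them \emph{smooth} Kimura operators. The next result is used only to show that Feller realizations exist.

\begin{theorem}[Epstein--Mazzeo, \cite{EM}]\label{t.EM}
If $L$ is a smooth Kimura operator on $P$, the closure of $(L,C^2(P))$ generates a Feller semigroup.
\end{theorem}

\subsection{Auxiliary results}
We first show that at small scales every Feller realization behaves like a model operator.

\begin{lemma}\label{l.blow}
Let $L_n\to L$ be Kimura operators, and let $(T_n(t))$ be generated by a Feller realization $G_n$ of $L_n$. Let $p_n\in P$ and $0<r_n\to0$. After passing to a subsequence, there are a model semigroup $(Q_t)$ on a space $Y$, a constant $K$, and continuous maps $\Theta_n$ from subsets of $Y$ into $P$, with the following properties.

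(1) On each compact subset of $Y$, for large $n$, the map $\Theta_n$ is defined and satisfies $\rho(\Theta_n\xi,\Theta_n\eta)\le Kr_n\rho_Y(\xi,\eta)$. If $\rho(p_n,q_n)=O(r_n)$, then $q_n=\Theta_n\eta_n$ for large $n$, with $(\eta_n)$ bounded.

(2) Let $u_n\in C(P)$ satisfy $|u_n|\le C(1+\rho(p_n,\cdot)/r_n)$, and suppose that $u_n\circ\Theta_n\to v$ locally uniformly. Then, for each $t>0$,
\[
(T_n(r_n^2t)u_n)\circ\Theta_n\to Q_tv\quad\text{locally uniformly on }Y.
\]
\end{lemma}

\begin{proof}
We may suppose that $p_n\to p$. Choose a chart with $x(p)=0$, on a neighbourhood $U$ so small that the coefficients are bounded and converge uniformly on $U$, and $\rho$ is comparable to the distance in the variables $\hat x$. Put $\sigma_{n,i}=\sqrt{w_i(p_n)}$. Along a subsequence, each sequence $\sigma_{n,i}/r_n$ is either bounded or tends to infinity. Let $I$ and $J$ be the corresponding sets of indices; note that $I\subseteq\{1,\dots,k\}$. Define $\Psi_n\colon U\to Y=\R_+^I\times\R^J$, $x\mapsto\xi$, by
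\[
\xi_i=\frac{x_i}{r_n^2}\quad(i\in I),\qquad\xi_i=\frac{x_i-x_i(p_n)}{r_n\sigma_{n,i}}\quad(i\in J),
\]
and let $\Theta_n=\Psi_n^{-1}$.

(1) For $i\in J$ with $i\le k$ we have $x_i=\sigma_{n,i}^2(1+r_n\xi_i/\sigma_{n,i})$, and $r_n/\sigma_{n,i}\to0$. Hence each compact subset of $Y$ lies in $\Psi_n(U)$ for large $n$, and $\Theta_n\to p$ uniformly on it. For these indices, two points $x=\Theta_n\xi$ and $y=\Theta_n\eta$ satisfy
\[
|\hat x_i-\hat y_i|=r_n|\xi_i-\eta_i|\frac{\sigma_{n,i}}{\hat x_i+\hat y_i}.
\]
The last factor tends to $1/2$ if $\xi,\eta$ stay bounded, and also if $\hat x_i,\hat y_i=\sigma_{n,i}+O(r_n)$. For the other indices $\hat x_i-\hat y_i$ is $r_n(\sqrt{\xi_i}-\sqrt{\eta_i})$ or $r_n(\xi_i-\eta_i)$. This proves (1). When $y=p_n$ the last factor is at most $1$, so that with $V(\xi)=1+|\xi|^2$ we also get
\begin{equation}\label{e.growth}
1+\rho(p_n,\cdot)^2/r_n^2\le C\,V\circ\Psi_n\quad\text{on }U.
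\end{equation}

(2) By the chain rule, $r_n^2L_n(\phi\circ\Psi_n)=(\Lambda_n\phi)\circ\Psi_n$, where
\[
\Lambda_n=\sum_{i,j}\sqrt{\varpi_i\varpi_j}\,a^n_{ij}(\Theta_n\xi)\partial_i\partial_j+\sum_{i\in I}b_i^n(\Theta_n\xi)\partial_i+\sum_{i\in J}\frac{r_n}{\sigma_{n,i}}b_i^n(\Theta_n\xi)\partial_i.
\]
Here $\varpi_i=\xi_i$ for $i\in I$, $\varpi_i=1+r_n\xi_i/\sigma_{n,i}$ for $i\in J$ with $i\le k$, and $\varpi_i=1$ for $i>k$. By Hypotheses \ref{hyp}, the coefficients of $\Lambda_n$ converge locally uniformly to those of the model operator \eqref{e.model} with $\gamma_i=a_{ii}(p)$, $\beta_i=b_i(p)$ and $c_{ij}=a_{ij}(p)$. Moreover $|\Lambda_nV|\le CV$ on $\Psi_n(U)$.

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighbourhood $U_1$ of $p$. The maps $\pi_n\phi=\chi\cdot(\phi\circ\Psi_n)$ are contractions from $C_0(Y)$ to $C(P)$. If $\phi\in C_c^\infty(Y)$, then $\Theta_n(\operatorname{supp}\phi)\subseteq U_1$ for large $n$, and so $\|r_n^2G_n\pi_n\phi-\pi_nL^0\phi\|\to0$. Since $C_c^\infty(Y)$ is a core, the Trotter--Kurtz theorem \cite[Theorem 1.6.1]{EK} yields
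\begin{equation}\label{e.TK}
\|T_n(r_n^2t)\pi_n\phi-\pi_nQ_t\phi\|\to0,\qquad\phi\in C_0(Y),\ t>0.
\end{equation}

To control the tails we use the smooth functions
\[
W_n=\chi\cdot(V\circ\Psi_n)+(1-\chi)r_n^{-2}.
\]
By \eqref{e.growth} and the boundedness of $\rho$, we have $W_n\ge c(1+\rho(p_n,\cdot)^2/r_n^2)$ on $P$. On $U_1$ we have $r_n^2L_nW_n\le CW_n$, because $\Lambda_nV\le CV$. The same inequality holds outside $U_1$ for large $n$: there $W_n\ge cr_n^{-2}$, while the $C^2$ norm of $W_n$ is $O(r_n^{-4})$. By positivity,
\begin{equation}\label{e.lyap}
T_n(r_n^2t)W_n\le e^{Ct}W_n.
\end{equation}

Let $R>1$ and choose $\zeta\in C_c(Y)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{V\le R^2\}$. Then $\|u_n\pi_n\zeta-\pi_n(\zeta v)\|\to0$. For large $n$ we have $W_n\ge R^2$ wherever $\pi_n\zeta\ne1$. Since $|u_n|\le CW_n^{1/2}$ and, by \eqref{e.growth}, $|v|\le CV^{1/2}$, it follows that
\[
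|u_n(1-\pi_n\zeta)|\le CW_n/R,\qquad|v(1-\zeta)|\le CV/R.
\]
On a compact set $Y_0\subseteq Y$ we have $\chi\circ\Theta_n=1$ and $W_n\circ\Theta_n=V$ for large $n$. So \eqref{e.TK} and \eqref{e.lyap} give
\[
\limsup_{n\to\infty}\,\sup_{Y_0}|(T_n(r_n^2t)u_n)\circ\Theta_n-Q_tv|\le\frac CR\sup_{Y_0}(e^{Ct}V+Q_tV),
\]
with $C$ independent of $R$. Letting $R\to\infty$ proves (2).
\end{proof}

The next estimate takes the place of the gradient estimates in \cite{AM1}. Nothing beyond continuity is known in advance about the elements of $D(G)$.

\begin{prop}\label{p.holder}
Let $0<\alpha<1$. Let $\cK$ be a set of Kimura operators in which every sequence has a subsequence converging to a Kimura operator. There are $C,r_0>0$ such that, for every Feller realization $G$ of an operator in $\cK$,
\begin{equation}\label{e.holder}
[u]_\alpha\le C\big(r^{-\alpha}\|u\|+r^{2-\alpha}\|Gu\|\big),\qquad u\in D(G),\ 0<r\le r_0.
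\end{equation}
\end{prop}

\begin{proof}
We claim that there is $N\in\N$ with the following property. For every such $G$, with semigroup $(T(t))$, and all $p,q$ with $0<s:=\rho(p,q)\le1/N$, there is $t\in\{1,\dots,N\}$ such that
\begin{equation}\label{e.contr}
|T(ts^2)f(p)-T(ts^2)f(q)|\le\tfrac12s^\alpha\quad\text{for all real $f$ with }[f]_\alpha\le1.
\end{equation}

Suppose not. Then for each $n$ there are a realization $G_n$ of some $L_n\in\cK$ and points $p_n,q_n$ with $0<r_n:=\rho(p_n,q_n)\le1/n$, such that for each $t\in\{1,\dots,n\}$ some function $f_{n,t}$ violates \eqref{e.contr}. Pass to a subsequence along which $L_n$ converges and Lemma \ref{l.blow} applies. We may assume that $p_n=\Theta_n\xi_n$ and $q_n=\Theta_n\eta_n$, with $\xi_n\to\xi$ and $\eta_n\to\eta$.

As $\alpha<1$, Lemma \ref{l.smooth} provides an integer $t$ such that $|Q_tv(\xi)-Q_tv(\eta)|\le1/4$ for all $v$ that are $\alpha$--H\"older for $\rho_Y$ with constant $K^\alpha$. For this $t$ and $n\ge t$ put
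\[
u_n=r_n^{-\alpha}\big(f_{n,t}-f_{n,t}(p_n)\big).
\]
Then $|u_n|\le1+\rho(p_n,\cdot)/r_n$. By Lemma \ref{l.blow}(1) and the Ascoli--Arzel\`a theorem, a subsequence of $u_n\circ\Theta_n$ converges locally uniformly to such a function $v$. Lemma \ref{l.blow}(2) now gives
\[
\tfrac12<|T_n(r_n^2t)u_n(p_n)-T_n(r_n^2t)u_n(q_n)|\to|Q_tv(\xi)-Q_tv(\eta)|\le\tfrac14.
\]
This contradiction proves the claim.

Set $r_0=1/N$. It is enough to prove \eqref{e.holder} for real $u\in D(G)$. For $\delta>0$ let
\[
M=\sup_{p\ne q}\frac{(|u(p)-u(q)|-\delta)_+}{\rho(p,q)^\alpha},
\]
which is finite because $u$ is uniformly continuous. The function
\[
f(p)=\min_{q\in P}\big(u(q)+M\rho(p,q)^\alpha\big)
\]
satisfies $[f]_\alpha\le M$ and $0\le u-f\le\delta$. Consequently $0\le T(\tau)(u-f)\le\delta$ for all $\tau\ge0$. We also have $\|T(\tau)u-u\|\le\tau\|Gu\|$. So, if $s=\rho(p,q)\le r\le r_0$, then \eqref{e.contr} gives
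\[
|u(p)-u(q)|\le2Ns^2\|Gu\|+\delta+\tfrac12Ms^\alpha.
\]
If $s>r$, then $|u(p)-u(q)|\le2r^{-\alpha}s^\alpha\|u\|$. Therefore
\[
M\le\max\big\{\tfrac12M+2Nr^{2-\alpha}\|Gu\|,\ 2r^{-\alpha}\|u\|\big\},
\]
and $M\le2r^{-\alpha}\|u\|+4Nr^{2-\alpha}\|Gu\|$. This bound does not depend on $\delta$, and we let $\delta\to0$.
\end{proof}

\begin{prop}\label{p.limit}
Let $L_n\to L$ be Kimura operators, and let $(T_n(t))$ be generated by a Feller realization $G_n$ of $L_n$. Then a subsequence of $(T_n(t))$ converges strongly, uniformly for bounded $t$, to the semigroup generated by a Feller realization of $L$.
\end{prop}

\begin{proof}
Apply Proposition \ref{p.holder} to $\cK=\{L_n\mid n\in\N\}$. For each $f\in C(P)$ the sequence $R(1,G_n)f$ is bounded and equicontinuous. Since $C(P)$ is separable, a subsequence of the contractions $R(1,G_n)$ converges strongly to an operator $\mathcal R$. For $u\in C^2(P)$, passing to the limit in $R(1,G_n)(u-L_nu)=u$ gives $\mathcal R(u-Lu)=u$. Thus $\mathcal R$ has dense range.

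By the second Trotter--Kato theorem \cite[Theorem III.4.9]{EN}, the semigroups converge along this subsequence to a $C_0$--semigroup whose generator $G$ satisfies $R(1,G)=\mathcal R$. The limit is positive and contractive, and the identity $\mathcal R(u-Lu)=u$ says that $G$ extends $(L,C^2(P))$.
\end{proof}

\subsection{Analyticity}

\begin{theorem}\label{t.general}
Let $L$ satisfy Hypotheses \ref{hyp}. Then $L$ has a Feller realization. Every Feller realization $G$ of $L$, with semigroup $(T(t))_{t\ge0}$, has the following properties.

(1) For each $0<\theta<\pi$ there are $C,R>0$ such that $R(\lambda,G)$ exists and
\[
\|R(\lambda,G)\|\le C/|\lambda|\qquad\text{for }|\arg\lambda|<\theta,\ |\lambda|>R.
\]
Hence $(T(t))_{t\ge0}$ is analytic of angle $\pi/2$ on $C(P)$.

(2) The resolvent and the semigroup are compact. For each $0<\alpha<1$,
\[
[T(t)f]_\alpha\le C_\alpha t^{-\alpha/2}\|f\|,\qquad0<t\le1,\ f\in C(P).
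\]

(3) Let $\theta_0$ be the infimum of $|\arg\mu|$ over the nonzero eigenvalues $\mu$ of $G$ ($\theta_0=\pi$ if there are none). Then $\theta_0>\pi/2$, and the semigroup is bounded analytic of angle $\theta_0-\pi/2$.

The constants in (1) and (2) do not depend on the realization.
\end{theorem}

\begin{proof}
We begin with existence. In the chart $x^\nu$, near $\operatorname{supp}\chi_\nu$, approximate the $a_{ij}$ and $b_i$ uniformly by smooth functions. By Hypotheses \ref{hyp}(2), we can arrange that for $i\le k$ and $j\ne i$ the approximations of $a_{ij}=a_{ji}$ vanish near $\{x_i=0\}$. By adding small constants, we can keep $b_i\ge0$ on $\{x_i=0\}$. Close approximations of $(a_{ij})$ are positive definite. We obtain local smooth Kimura operators $L_n^\nu$, and $L_n=\sum_\nu\chi_\nu L_n^\nu$ are smooth Kimura operators on $P$ with $L_n\to L$. Theorem \ref{t.EM} and Proposition \ref{p.limit} give a Feller realization of $L$.

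(1) We show that there are $C,R>0$ such that, for all realizations $G$,
\begin{equation}\label{e.apriori}
|\lambda|\,\|u\|\le C\|\lambda u-Gu\|,\qquad u\in D(G),\ |\arg\lambda|<\theta,\ |\lambda|>R.
\end{equation}
Otherwise there are realizations $G_n$, numbers $\lambda_n$ in the sector with $|\lambda_n|\to\infty$, functions $u_n\in D(G_n)$ and points $p_n\in P$ such that
\[
\|u_n\|=|u_n(p_n)|=1,\qquad\|\lambda_nu_n-G_nu_n\|\le|\lambda_n|/n.
\]
Put $r_n=|\lambda_n|^{-1/2}$. We may assume that $r_n^2\lambda_n\to\lambda$, where $|\lambda|=1$ and $|\arg\lambda|\le\theta$. Since $\|G_nu_n\|\le2r_n^{-2}$, Proposition \ref{p.holder} gives $[u_n]_{1/2}\le Cr_n^{-1/2}$ for large $n$. Apply Lemma \ref{l.blow} with $L_n=L$. Along a subsequence, $u_n\circ\Theta_n$ converges locally uniformly to a bounded continuous function $v$, and $p_n=\Theta_n\xi_n$ with $\xi_n\to\xi$. In particular $|v(\xi)|=1$.

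For $t>0$ we have
\[
T_n(r_n^2t)u_n-e^{r_n^2\lambda_nt}u_n=\int_0^{r_n^2t}e^{\lambda_n(r_n^2t-s)}T_n(s)(G_nu_n-\lambda_nu_n)\,ds,
\]
and the right side has norm at most $te^t/n$. Lemma \ref{l.blow}(2) yields $Q_tv=e^{\lambda t}v$, so $v=0$ by Lemma \ref{l.liouville}. This contradiction proves \eqref{e.apriori}.

The set $\{|\arg\lambda|<\theta,\ |\lambda|>R\}$ is connected and meets the resolvent set of $G$. By \eqref{e.apriori} it contains no boundary point of the resolvent set, and so it is contained in that set. Since $\theta<\pi$ is arbitrary, (1) follows.

(2) By \eqref{e.holder} the embedding of $D(G)$ in $C(P)$ is compact. By (1), $\|GT(t)\|\le C/t$ for $0<t\le1$, so $T(t)$ is compact. The estimate is \eqref{e.holder} with $u=T(t)f$ and $r=r_0\sqrt t$.

(3) The spectrum of $G$ consists of isolated eigenvalues, and by (1) each sector $\{|\arg\lambda|\le\theta\}$, $\theta<\pi$, contains only finitely many of them. For a positive, immediately norm--continuous semigroup with compact resolvent, the spectral bound is the only spectral point of maximal real part \cite[Section VI.1]{EN}. Here the spectral bound is $0$, so $\theta_0>\pi/2$. The pole at $0$ is simple, because $\|\lambda R(\lambda,G)\|\le1$ for $\lambda>0$. Together with (1), this shows that $\|\lambda R(\lambda,G)\|$ is bounded on $\{\lambda\neq0\mid|\arg\lambda|\le\theta\}$ for each $\theta<\theta_0$.
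\end{proof}

\section{The case of the canonical simplex.}

From now on we use barycentric coordinates. We put $x_0=1-\sum_{i=1}^dx_i$ and $b_0=-\sum_{i=1}^db_i$, and denote the vertices by $e_0,\dots,e_d$. Then
\[
\cA_d=\frac12\sum_{i,j=0}^dx_i(\delta_{ij}-x_j)\partial_i\partial_j,\qquad b\cdot\nabla=\sum_{i=0}^db_i\partial_i,
\]
applied to any smooth extension of a function on $S_d\subseteq\R^{d+1}$. The field $b$ is inward if $b_i\ge0$ on $\{x_i=0\}$ for $i=0,\dots,d$. For $v\in\R^{d+1}$ we write
\[
|v|=\frac12\sum_{i=0}^d|v_i|,
\]
so that $|x-y|\le1$ is the total variation distance between $x,y\in S_d$.

A \emph{modulus} is a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. We denote by $\cB_\omega$ the set of inward fields $b$ such that, for some $K\ge0$,
\[
|b(x)-b(y)|\le\omega(|x-y|)+K|x-y|,\qquad x,y\in S_d.
\]
Condition \eqref{e.F} is unchanged when $\omega(s)$ is replaced by $\omega(s)+Ks$.

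\subsection{Auxiliary results}

\begin{lemma}\label{l.cost}
Let the modulus $\omega$ satisfy \eqref{e.F} and let $\ve>0$. There is a concave function $\Phi\in C^2([0,1])$ with $\Phi(0)=0$, $\Phi'\ge1$ and
\begin{equation}\label{e.cost}
\tfrac12s(1-s)\Phi''(s)+\omega(s)\Phi'(s)\le\ve+\omega(1)\Phi(s),\qquad0\le s\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the solution on $(0,1]$ of
\[
sg'=-2(\omega g-\ve)_+,\qquad g(1)=1.
\]
It exists and is unique, since the right side is Lipschitz in $g$. It is nonincreasing, so $g\ge1$. If $\omega g>\ve$ on all of $(0,1]$, then $(gE_\omega)'=2\ve E_\omega/s$, that is,
\[
g(s)E_\omega(s)=1-2\ve\int_s^1E_\omega(\tau)\frac{d\tau}\tau.
\]
By \eqref{e.F} this is negative for small $s$, which is impossible. Hence $\omega(s_0)g(s_0)\le\ve$ for some $s_0>0$. As $\omega$ is nondecreasing, the constant $g(s_0)$ solves the equation on $(0,s_0]$. So $g$ is constant there, and $g\in C^1([0,1])$.

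Let $\Phi(s)=\int_0^sg$. The left side of \eqref{e.cost} equals
\[
\omega g-(1-s)(\omega g-\ve)_+\le\ve+s\omega g,
\]
and $sg(s)\le\Phi(s)$.
\end{proof}

\begin{prop}\label{p.range}
Let $\omega$ satisfy \eqref{e.F}, let $b\in\cB_\omega$ and let $A=\cA_d+b\cdot\nabla$. For large $\lambda>0$, the functions $\lambda u-Au$, with $u$ a polynomial, are dense in $C(S_d)$.
\end{prop}

\begin{proof}
We may suppose that $|b(x)-b(y)|\le\omega(|x-y|)$. Let $\lambda>\omega(1)$, and let $\mu$ be a real signed measure, of total variation $\|\mu\|$, such that
\begin{equation}\label{e.mu}
\lambda\int u\,d\mu=\int Au\,d\mu\quad\text{for all polynomials }u.
\end{equation}
We have to show that $\mu=0$. The choice $u=1$ gives $\mu(S_d)=0$.

Fix $\ve>0$, take $\Phi$ from Lemma \ref{l.cost}, and put $g_0=\Phi'(0)$. Let $S^N=\{y\in S_d\mid Ny\in\mathbb Z^{d+1}\}$. We call a real function $\phi$ on $S^N$ \emph{admissible} if
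\[
\phi(y)-\phi(y')\le\Phi(|y-y'|),\qquad y,y'\in S^N.
\]
Such a function is $g_0$--Lipschitz. Its Bernstein polynomial is $B_N\phi(x)=\E\,\phi(X)$, where $X=\frac1N\sum_{a=1}^Ne_{\tau_a}$ and $\tau_1,\dots,\tau_N$ are independent with law $x$.

\smallskip
\emph{Step 1: a discrete generator.} Fix $\eta>0$, and let $\tilde b$ be a Bernstein polynomial of $b$ with $|\tilde b-b|\le\eta$ on $S_d$. It is Lipschitz and inward, and $\sum_i\tilde b_i=0$. So there is $\kappa>0$ with $\tilde b_i(x)\ge-\kappa x_i$ for all $i$ and $x$. Then $F(x)=x+\tilde b(x)/\kappa$ maps $S_d$ into itself, and
\begin{equation}\label{e.Fmod}
\kappa\big(|F(x)-F(y)|-|x-y|\big)\le|\tilde b(x)-\tilde b(y)|\le\omega(|x-y|)+2\eta.
\end{equation}
Below, $o(1)$ refers to $N\to\infty$ with $\ve,\eta$ fixed. It is uniform in the points and in the admissible function. Write $\Delta_{ij}\phi(y)=\phi(y+(e_j-e_i)/N)-\phi(y)$ and define
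\[
M_N\phi(y)=\sum_{i:\,y_i>0}\ \sum_j\Big(\frac{N^2}2y_iy_j+\kappa Ny_iF_j(y)\Big)\Delta_{ij}\phi(y).
\]
We claim that, for admissible $\phi$,
\begin{equation}\label{e.inter}
\|AB_N\phi-B_NM_N\phi\|\le g_0\eta+o(1).
\end{equation}
Indeed, $B_N\phi(x)=\sum_\tau x_{\tau_1}\cdots x_{\tau_N}\,\phi(\frac1N\sum_ae_{\tau_a})$. Differentiating the product, we obtain
\[
\cA_dB_N\phi(x)=\frac12\sum_{a\ne a'}\E\,\Delta_{\tau_a\tau_{a'}}\phi(X)=\E\sum_{i,j}\frac{N^2}2X_iX_j\,\Delta_{ij}\phi(X)
\]
and, for $\sum_jv_j=0$,
\[
v\cdot\nabla B_N\phi(x)=N\sum_jv_j\,\E\,\phi\Big(\frac{e_j}N+\frac1N\sum_{a\ge2}e_{\tau_a}\Big).
\]
The second formula gives $|v\cdot\nabla B_N\phi|\le g_0|v|$, so replacing $b$ by $\tilde b$ costs at most $g_0\eta$. With $v=\tilde b(x)=\kappa(F(x)-x)$ it gives
\[
\tilde b(x)\cdot\nabla B_N\phi(x)=\E\sum_{i,j}\kappa NX_iF_j(x)\,\Delta_{ij}\phi(X).
\]
Replacing $F(x)$ by $F(X)$ here costs at most $2\kappa g_0\,\E|F(X)-F(x)|=o(1)$. This proves \eqref{e.inter}.

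\smallskip
\emph{Step 2: a coupling.} Suppose that $\phi$ is admissible and that $\phi(y)-\phi(y')=\Phi(s)$, where $s=|y-y'|$. We claim that
\begin{equation}\label{e.couple}
M_N\phi(y)-M_N\phi(y')\le\ve+\omega(1)\Phi(s)+2g_0\eta+o(1).
\end{equation}
Represent $y$ and $y'$ as the empirical distributions of two lists of $N$ types which differ in exactly $Ns$ positions. The operator $M_N$ describes two kinds of moves on the first list. For each ordered pair $a\ne a'$, at rate $1/2$, the entry in position $a$ is replaced by the entry in position $a'$. For each $a$, at rate $\kappa$, the entry in position $a$ is replaced by a random type with law $F(y)$.

Perform the same moves on both lists. In moves of the second kind, choose the two new types, with laws $F(y)$ and $F(y')$, so that they differ with probability $f=|F(y)-F(y')|$. If after a move the lists differ in $Ns'$ positions, their empirical distributions are at distance at most $s'$. The difference of the two values of $\phi$ is then at most $\Phi(s')$. Put $D_\pm=\Phi(s\pm1/N)-\Phi(s)$. Counting the moves that change the number of differing positions, we get
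\begin{align*}
M_N\phi(y)-M_N\phi(y')&\le\frac{N^2}2s(1-s)(D_++D_-)\\
&\qquad+\kappa N\big((1-s)fD_++s(1-f)D_-\big)\\
&=\tfrac12s(1-s)\Phi''(s)+\kappa(f-s)\Phi'(s)+o(1).
\end{align*}
When $s=0$ or $s=1$, the undefined increment has coefficient zero. Now \eqref{e.couple} follows from \eqref{e.Fmod} and \eqref{e.cost}.

\smallskip
\emph{Step 3: duality.} Define a signed measure $\mu_N$ on $S^N$ by $\int\phi\,d\mu_N=\int B_N\phi\,d\mu$. It has mass zero, and $\|\mu_N\|\le\|\mu\|$. Let $\mathcal W_N$ be the maximum of $\int\phi\,d\mu_N$ over admissible $\phi$, and let $\phi$ be a maximizer. Since $\Phi$ is concave and increasing, $\Phi(|y-y'|)$ is a metric. By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{V}, there is a measure $\pi\ge0$ on $S^N\times S^N$ with marginals $\mu_N^+$ and $\mu_N^-$ such that
\[
\phi(y)-\phi(y')=\Phi(|y-y'|)\ \text{ on }\operatorname{supp}\pi,\qquad\mathcal W_N=\int\Phi(|y-y'|)\,d\pi.
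\]
Using \eqref{e.mu}, \eqref{e.inter} and \eqref{e.couple} in turn, we find
\begin{align*}
\lambda\mathcal W_N=\int AB_N\phi\,d\mu&\le\int\big(M_N\phi(y)-M_N\phi(y')\big)d\pi+(g_0\eta+o(1))\|\mu\|\\
&\le\omega(1)\mathcal W_N+(\ve+3g_0\eta+o(1))\|\mu\|.
\end{align*}
If $\psi$ is real and $1$--Lipschitz on $S_d$, its restriction to $S^N$ is admissible, because $\Phi(s)\ge s$. Thus $\int B_N\psi\,d\mu\le\mathcal W_N$, and $N\to\infty$ gives
\[
(\lambda-\omega(1))\int\psi\,d\mu\le(\ve+3g_0\eta)\|\mu\|.
\]
The number $g_0$ depends on $\ve$ but not on $\eta$. Let first $\eta\to0$ and then $\ve\to0$. Applying the result to $\pm\psi$, we get $\int\psi\,d\mu=0$ for all Lipschitz $\psi$. Hence $\mu=0$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{t.main}
Let $d\ge1$, let $m\in C(S_d)$ be strictly positive, and let $b$ be any continuous inward field. Then $L=m(\cA_d+b\cdot\nabla)$ has a Feller realization. Every Feller realization generates a compact analytic semigroup of angle $\pi/2$ on $C(S_d)$, with the properties listed in Theorem \ref{t.general}.
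\end{theorem}

\begin{proof}
On $\{x_0>0\}$ use the chart $(x_1,\dots,x_d)$, with $k=d$. There
\[
a_{ij}=\frac m2(\delta_{ij}-\sqrt{x_ix_j}).
\]
This matrix is positive definite, since $\sum_{i=1}^dx_i<1$, and Hypotheses \ref{hyp}(2) are clear. By symmetry the same holds on each of the sets $\{x_j>0\}$, which cover $S_d$. So Theorem \ref{t.general} applies.
\end{proof}

\begin{theorem}\label{t.sharp}
Let $d\ge1$ and let $\omega$ be a modulus.

(1) Suppose that \eqref{e.F} holds, that $b\in\cB_\omega$, and that $m\in C(S_d)$ is strictly positive. Then the closure of $(m(\cA_d+b\cdot\nabla),C^2(S_d))$ generates a compact analytic Feller semigroup of angle $\pi/2$. It is the only Feller realization, and the polynomials are a core for it.

(2) Suppose that $\omega$ is concave and that \eqref{e.F} fails. Then there is $b\in\cB_\omega$ such that $\cA_d+b\cdot\nabla$ has at least two Feller realizations. In particular, its closure is not a generator.
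\end{theorem}

\begin{proof}
(1) Let $A=\cA_d+b\cdot\nabla$. By Proposition \ref{p.range}, the polynomials are a core for any Feller realization of $A$. Hence the closure $\overline A$ is the only one.

Let $G$ be any Feller realization of $mA$. The operator $m^{-1}G$ is closed and extends $A$, so it extends $\overline A$. It satisfies the positive maximum principle, since $G$ does, and therefore $1-m^{-1}G$ is injective. As $1-\overline A$ is surjective, $m^{-1}G=\overline A$. Thus $G=m\overline A$, and the polynomials are a core for $G$. The remaining assertions follow from Theorem \ref{t.main}.

(2) For a continuous function $\beta\ge0$ on $[0,1]$, let
\[
A_\beta=\cA_d+\beta(x_1)(e_1-x)\cdot\nabla.
\]
Its drift is inward, and on functions of $x_1$ it acts by
\[
A_\beta h=(1-x_1)\big(\tfrac12x_1h''+\beta h'\big).
\]
Since $\omega$ is concave, it is subadditive. The drift $b$ of $A_\omega$ therefore satisfies $|b(x)-b(y)|\le\omega(|x-y|)+\omega(1)|x-y|$, so $b\in\cB_\omega$. We approximate $\omega$ uniformly in two ways. Each time we take Feller realizations of the operators $A_{\beta_n}$, with semigroups $(T_n(t))$, and pass to the limit by Proposition \ref{p.limit}.

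First let $\beta_n(s)=\min\{\omega(s),ns\}$. Then $A_{\beta_n}x_1\le nx_1$, whence $0\le T_n(t)x_1\le e^{nt}x_1$. The limit semigroup $(T^-(t))$ thus satisfies
\begin{equation}\label{e.absorb}
T^-(t)(1-x_1)=1\quad\text{on }\{x_1=0\},\qquad t\ge0.
\end{equation}

Next let $\beta_n=\max\{\omega,1/n\}$, and define $h_n$ by $h_n(0)=0$ and
\[
h_n'(s)=\int_0^s\frac2\tau\exp\Big(-\int_\tau^s\frac{2\beta_n(\sigma)}\sigma\,d\sigma\Big)d\tau.
\]
Near $0$ we have $\beta_n=1/n$ and $h_n'=n$. So $h_n\in C^2([0,1])$, and $\frac12sh_n''+\beta_nh_n'=1$. Since $\beta_n\ge\omega$ and \eqref{e.F} fails,
\[
0\le h_n'(s)\le\frac2{E_\omega(s)}\int_0^1E_\omega(\tau)\frac{d\tau}\tau\le\frac C{\sqrt s}.
\]
Here we used that $\omega\le1/4$ near $0$, which gives $E_\omega(s)\ge c\sqrt s$. Hence $0\le h_n\le C$, uniformly in $n$, and
\[
\int_0^tT_n(\tau)(1-x_1)\,d\tau=T_n(t)h_n-h_n\le C.
\]
The limit semigroup $(T^+(t))$ satisfies the same bound for all $t$. This is incompatible with \eqref{e.absorb}, so the two realizations of $A_\omega$ are different.
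\end{proof}

\begin{example}\rm
If $\int_0^1\omega(s)\,ds/s<\infty$, then $E_\omega$ is bounded below and \eqref{e.F} holds. This covers all H\"older continuous drifts. The concave modulus $\omega(s)=c/\log(e^2/s)$ gives $E_\omega(s)=(\frac12\log(e^2/s))^{-2c}$. So the closure is a generator for all $b\in\cB_\omega$ if and only if $c\le1/2$, whatever the dimension. For $c>1/2$, the different semigroups constructed above are all analytic, by Theorem \ref{t.main}.
\end{example}

\begin{remark}\rm
For $b=0$ and $m=1$ the eigenvalues are the real numbers $-n(n-1)/2$ \cite[Chapter VIII]{S}. So Theorems \ref{t.general}(3) and \ref{t.sharp}(1) contain Theorem \ref{t.AM}. With a drift, boundedness on all sectors of angle less than $\pi/2$ can fail. For $d=2$ and $b(x)=(x_2-x_0,\,x_0-x_1,\,x_1-x_2)$, the operator $\cA_2+b\cdot\nabla$ has a linear eigenfunction with eigenvalue $e^{2\pi\mathrm i/3}-1$.
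\end{remark}

\begin{remark}\rm
Under the assumptions of Theorem \ref{t.sharp}(1) the martingale problem for $L$ is well posed, by \cite[Theorems 4.2.7 and 4.4.1]{EK}. Condition \eqref{e.F} is optimal among conditions on a concave modulus alone; a particular drift may give uniqueness for other reasons, as in \cite{ABBP}. We have not proved an analogue of Theorem \ref{t.sharp} for general principal parts, nor the endpoint $\alpha=1$ of \eqref{e.holder}. Neither is needed for analyticity.
\end{remark}

\end{document}
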